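# Profinite invariance of algebraic fibring by counting generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes and Kielak proved that algebraic fibring is a profinite invariant of finite products of finitely presented LERF groups, and that twisted Alexander polynomials detect it. We give a short, self-contained proof of both results in their strongest stated forms. Profinite invariance is proved directly, by counting the generators of one finite-index subgroup in two ways.

## 1. Introduction

Let $G$ be a finitely generated group. An epimorphism $\psi\colon G\to\mathbb Z$ is *fibred* if its kernel is finitely generated. It is *semi-fibred* if $G$ has generators $t,x_1,\dots,x_d$ such that
$$\psi(t)=\pm1,\qquad \psi(x_i)=0,\qquad tx_it^{-1}=w_i, \tag{1}$$
where each $w_i$ is a word in $x_1^{\pm1},\dots,x_d^{\pm1}$. Fibred implies semi-fibred. By Brown's criterion [Br], semi-fibred means that $\psi$ or $-\psi$ lies in the invariant $\Sigma^1(G)$ of [BNS], which is the definition used in [HK].

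The group $G$ is *LERF* if for every finitely generated $C\le G$ and every $g\notin C$ there is a finite quotient $\beta\colon G\twoheadrightarrow Q$ with $\beta(g)\notin\beta(C)$.

It is *almost finitely presented* if it has type $\mathsf{FP}_2(S)$ for some non-zero commutative ring $S$. This means that if $G=F/N$ with $F$ free of finite rank, then $H_1(N;S)$ is a finitely generated $SG$-module. Finitely presented groups have this property.

Let $\mathcal L$ be the class of finite direct products of almost finitely presented LERF groups. It contains every almost finitely presented product of LERF groups, since each factor is obtained from the product by adding finitely many relators.

**Theorem 1** ([HK, Theorems B and 5.1]). *Let $A$ be finitely generated, let $B\in\mathcal L$, and suppose that $\widehat A\cong\widehat B$ as profinite groups. If $A$ has a semi-fibred epimorphism to $\mathbb Z$, then $B$ has a fibred one. In particular, algebraic fibring is a profinite invariant among finite products of finitely presented LERF groups.*

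Given $\varphi\colon B\to\mathbb Z$ and a finite quotient $\beta\colon B\twoheadrightarrow Q$, let $g\in B$ act on $R[Q][\tau^{\pm1}]$ by multiplication by $\beta(g)\tau^{\varphi(g)}$.

**Theorem 2** ([HK, Theorems A and 3.8, combined with Proposition 3.12]). *Let $B\in\mathcal L$, let $R$ be an integral domain, and let $\varphi\colon B\to\mathbb Z$ be an epimorphism. The following are equivalent:*

- *(a) $\varphi$ is fibred;*
- *(b) $\varphi$ is semi-fibred;*
- *(c) no first twisted Alexander polynomial of $\varphi$ over $R$ vanishes; that is, $H_1(B;R[Q][\tau^{\pm1}])$ is a torsion $R[\tau^{\pm1}]$-module for every finite quotient $\beta\colon B\twoheadrightarrow Q$.*

### Previous work

The 3-manifold prototype of Theorem 2 is due to Friedl and Vidussi [FV]. Profinite invariance of fibring for 3-manifolds is due to Jaikin-Zapirain [JZ], after special cases by Boileau–Friedl and Bridson–Reid.

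The only proof of Theorem 1 that I know is that of Hughes and Kielak [HK]. It has three stages.

1. Semi-fibring implies non-vanishing of twisted Alexander polynomials, by Novikov rings and Sikorav's theorem.
2. Non-vanishing is transported from $A$ to $B$. This uses Liu's matrix coefficient modules and his results on annihilators of profinite homology over completed group rings [Li, Proposition 4.6]. These in turn rest on work of Jaikin-Zapirain and Kochloukova–Zalesskii.
3. Theorem 2 is applied to $B$. For products, its proof uses Meinert's inequality and a Künneth spectral sequence.

Later work treats Kähler and quasi-projective groups [HLPSV, Su]. Suciu [Su] also transports finite-order characters and compares cyclic covers. His comparison of jump loci assumes that they are finite unions of torsion-translated subtori. This fails in $\mathcal L$, already for $\mathbb Z^2\rtimes\mathbb Z$ with hyperbolic monodromy.

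### What is new

The statements are not new; the contribution is the proof. We prove Theorem 1 without Alexander polynomials and without any of the machinery listed above. There are three elementary lemmas.

1. Covers defined by circle-valued characters close to a small multiple of a semi-fibred $\psi$ need few generators.
2. Suitable covers defined by a non-fibred $\varphi$ on $B\in\mathcal L$ need many generators.
3. Given $\psi$ on $A$, there is a $\varphi$ on $B$ whose finite cyclic quotients, transported to $A$, approximate every real multiple of $\psi$.

Lemmas 1 and 3 make up the new route. The height reduction in Lemma 1 is modelled on the usual proof that $\Sigma^1$ is open. Lemma 3 replaces the $\epsilon$-pullbacks of [Li, HK], and its parity argument is borrowed from [HK, Lemma 4.10].

Lemma 2 is essentially known. It combines the Bieri–Strebel splitting [BS] with a separability argument of Lubotzky [Lu], also used in [Bu, FV, HK]. We prove it in full. The idea of detecting fibring by the ranks of cyclic covers appears in [DFV].

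Theorem 2 follows from Lemmas 1 and 2 in a few lines. The proofs use only basic Bass–Serre theory, the fact that a compact connected abelian Lie group is a torus, and the correspondence between finite-index subgroups of $G$ and open subgroups of $\widehat G$. An appendix, not needed for Theorems 1 and 2, also reproves the higher-degree transfer theorem of [HK].

**Notation.** We write $\operatorname{rk}\Gamma$ for the least number of generators of $\Gamma$. Put $\mathbb T=\mathbb R/\mathbb Z$. With the topology of pointwise convergence, $\operatorname{Hom}(G,\mathbb T)$ is the product of a torus and a finite group. For $\chi\colon G\to\mathbb R$, we write $[\chi]\in\operatorname{Hom}(G,\mathbb T)$ for its reduction modulo $1$.

## 2. Few generators

**Lemma 1.** *Let $\psi\colon A\to\mathbb Z$ be semi-fibred and let $\eta>0$. There is an open set $U\subseteq\operatorname{Hom}(A,\mathbb T)$, containing $[s\psi]$ for some $s\in\mathbb R$, such that*
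$$\operatorname{rk}\Gamma<1+\eta\,[A:\Gamma]$$
*whenever $\theta\in U$ and $\Gamma\le\ker\theta$ has finite index in $A$.*

*Proof.* Take generators as in (1), with $d\ge1$. Let $U$ consist of the characters $\theta$ such that:

- $\theta(t)=\delta \bmod 1$ for some $0<\delta<\min\{1/2,\ \eta/(2d)\}$;
- $\theta(p)$ is at distance less than $\delta$ from $0$ for every initial segment $p$ of every $w_i$.

This set is open. It contains $[s\psi]$ when $s\psi(t)$ is small and positive.

Let $\theta\in U$, and let $\Gamma\le\ker\theta$ have index $n$ in $A$. Consider the Schreier graph on $\Gamma\backslash A$ for our generators. Define the *height* $h(v)\in[0,1)$ of a vertex $v=\Gamma g$ to be the representative of $\theta(g)$. The height of an edge is that of its initial vertex. Let $Y$ be the subgraph consisting of all vertices, all $t$-edges, and the $x_i$-edges of height less than $2\delta$.

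Suppose that an $x_i$-edge starts at $v$ and that $h(v)\ge2\delta$. Since $x_i=t^{-1}w_it$, we may replace this edge by the path from $v$ labelled $t^{-1}w_it$. Every $x_j$-edge on that path has its endpoints among the vertices $vt^{-1}p$, where $p$ is an initial segment of $w_i$. These vertices have heights in $(h(v)-2\delta,\ h(v))$.

By induction on the finitely many heights, every path can therefore be replaced by a path in $Y$ that has the same endpoints and represents the same element of $A$. So $Y$ is connected and $\pi_1(Y)$ maps onto $\Gamma$.

The heights are equidistributed over the finite cyclic group $\theta(A)$, which contains $\delta$. Hence exactly $2\delta n$ vertices have height less than $2\delta$. Thus $Y$ has $n$ vertices and $n+2d\delta n$ edges, and
$$\operatorname{rk}\Gamma\le1+2d\delta n<1+\eta n.\qquad\square$$

## 3. Many generators

**Lemma 2.** *Let $B\in\mathcal L$ and let $\varphi\colon B\to\mathbb Z$ be an epimorphism that is not fibred. There is a finite quotient $\beta\colon B\twoheadrightarrow Q$ such that, for every $m\ge1$, the group*
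$$\Gamma_m=\ker\beta\cap\varphi^{-1}(m\mathbb Z)$$
*maps onto a free group of rank at least $1+[B:\Gamma_m]/|Q|$.*

*Proof.* First suppose that $B$ is LERF and of type $\mathsf{FP}_2(S)$.

*The splitting.* Write $B=F/N$, where $F$ is free on $t,y_1,\dots,y_k$, with $\varphi(t)=1$ and $\varphi(y_i)=0$. Choose finitely many relators that generate $H_1(N;S)$ as an $SB$-module. Each has exponent sum zero in $t$. After conjugation by powers of $t$, they are therefore words in the elements $t^jy_it^{-j}$ with $0\le j\le r$, for some $r\ge1$.

Let $V\le B$ be generated by these elements, and let $C$ be generated by those with $j<r$. Then $C$ and $tCt^{-1}$ lie in $V$, and $V\le\ker\varphi$. Let $B^*$ be the HNN extension of $V$ whose stable letter $t$ conjugates $C$ as it does in $B$.

There are natural epimorphisms $F\to B^*\to B$, and the chosen relators die in $B^*$. The kernel $P$ of $B^*\to B$ is the image of $N$, so $H_1(P;S)=0$. Also $P\cap V=1$, so $P$ acts freely on the Bass–Serre tree and is free. Hence $P=1$ and $B=B^*$.

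*The count.* If $C=V=tCt^{-1}$, then $\ker\varphi=V$ is finitely generated, contrary to assumption. So one of $C$ and $tCt^{-1}$ is a proper subgroup of $V$. By LERF, it remains proper in some finite quotient $\beta\colon B\twoheadrightarrow Q$. In either case $|\beta(C)|\le|\beta(V)|/2$.

Put $n=[B:\Gamma_m]$. Since $\varphi$ vanishes on $V$, the images of $V$ and $C$ in $B/\Gamma_m$ have orders $|\beta(V)|$ and $|\beta(C)|$. The quotient of the Bass–Serre tree by $\Gamma_m$ therefore has $n/|\beta(V)|$ vertices and $n/|\beta(C)|$ edges. The group $\Gamma_m$ maps onto the fundamental group of this graph, which is free of rank
$$1+\frac n{|\beta(C)|}-\frac n{|\beta(V)|}\ \ge\ 1+\frac n{|Q|}.$$

*Products.* Now let $B\in\mathcal L$ be arbitrary. We claim that $\varphi$ is non-zero on only one factor.

Otherwise, write $B=G_1\times G_2$ with $\varphi$ non-zero on both. Choose $\ell>0$ in $\varphi(G_1)\cap\varphi(G_2)$. The finite-index subgroup $H_i=G_i\cap\varphi^{-1}(\ell\mathbb Z)$ of $G_i$ is generated by an element $t_i$ with $\varphi(t_i)=\ell$ and a finite set $X_i\subseteq\ker\varphi$. The group $\langle X_1,X_2,t_1t_2^{-1}\rangle$ contains every $t_i^jX_it_i^{-j}$, and hence both groups $H_i\cap\ker\varphi$. It therefore equals $(H_1\times H_2)\cap\ker\varphi$, which has finite index in $\ker\varphi$. So $\varphi$ is fibred, a contradiction.

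Thus $\varphi$ is pulled back from one LERF factor. It is not fibred on that factor, because the other factors are finitely generated. Pull back the quotient $\beta$ constructed above. $\square$

## 4. Approximation

Let $A$ and $B$ be finitely generated, and identify $\widehat A$ with $\widehat B$ by an isomorphism. A homomorphism $\lambda$ from $B$ with finite image extends continuously to $\widehat B$. Write $\lambda^A$ for the resulting homomorphism from $A$.

The maps $\lambda$ and $\lambda^A$ have the same image. Their kernels have the same index and the same finite quotients, since both have the same open subgroup of $\widehat B$ as profinite completion. On finite-order characters, $\lambda\mapsto\lambda^A$ is additive and injective.

**Lemma 3.** *For every epimorphism $\psi\colon A\to\mathbb Z$ there is an epimorphism $\varphi\colon B\to\mathbb Z$ such that the closure of $\{[u\varphi]^A:u\in\mathbb Q\}$ contains $[s\psi]$ for all $s\in\mathbb R$.*

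*Proof.* Let $\varphi_1,\dots,\varphi_b$ be a basis of $\operatorname{Hom}(B,\mathbb Z)$. Let $T$ be the closure of the image of the homomorphism
$$\mathbb Q\to\operatorname{Hom}(A,\mathbb T)^b,\qquad u\mapsto\big([u\varphi_1]^A,\dots,[u\varphi_b]^A\big).$$
It is a compact abelian Lie group. Its group of components is a finite quotient of $\mathbb Q$, hence trivial. So $T$ is a torus, and each of its points lies on a one-parameter subgroup of $T$.

Apply this to the image of $u=1/2$. We obtain $\psi_1,\dots,\psi_b\in\operatorname{Hom}(A,\mathbb R)$ with
$$\big([s\psi_1],\dots,[s\psi_b]\big)\in T\ \text{ for all }s\in\mathbb R,\qquad [\psi_j/2]=[\varphi_j/2]^A.$$
The second condition shows that each $\psi_j$ is integer-valued. It also shows that the $\psi_j$ are linearly independent modulo $2$, because the $\varphi_j$ are. Hence they are linearly independent over $\mathbb Q$, and $b_1(A)\ge b_1(B)$. By symmetry equality holds, so the $\psi_j$ form a basis of $\operatorname{Hom}(A,\mathbb Q)$.

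Write a non-zero rational multiple of $\psi$ as $\sum a_j\psi_j$, where the $a_j$ are integers with greatest common divisor $1$. Then $\varphi=\sum a_j\varphi_j$ is an epimorphism. The continuous map $(\theta_j)\mapsto\sum a_j\theta_j$ sends $T$ into the closure of $\{[u\varphi]^A:u\in\mathbb Q\}$, and the image of $T$ contains every $[s\psi]$. $\square$

## 5. Proofs of the theorems

**Proof of Theorem 1.** Let $\psi\colon A\to\mathbb Z$ be semi-fibred, and take $\varphi$ from Lemma 3. Suppose that $\varphi$ is not fibred. Take $\beta\colon B\twoheadrightarrow Q$ from Lemma 2, and then take $U$ from Lemma 1 with $\eta=1/|Q|$.

By Lemma 3 there is $u\in\mathbb Q$ with $[u\varphi]^A\in U$. Put $\lambda=(\beta,[u\varphi])$, and let $n$ be the order of its image.

The kernel of $\lambda$ is $\Gamma_m$, where $m$ is the denominator of $u$. By Lemma 2 it maps onto $(\mathbb Z/2)^r$ for some $r\ge1+n/|Q|$. Hence so does $\ker\lambda^A$. But $\ker\lambda^A$ has index $n$ in $A$ and lies in $\ker[u\varphi]^A$, so Lemma 1 gives $\operatorname{rk}(\ker\lambda^A)<1+n/|Q|$. This is a contradiction. $\square$

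**Proof of Theorem 2.** Clearly (a) implies (b).

To interpret (c), let $k=\operatorname{Frac}R$ and $K=\ker\beta\cap\ker\varphi$. The image of $(\beta,\varphi)$ has finite index in $Q\times\mathbb Z$. By Shapiro's lemma, $k\otimes_RH_1(B;R[Q][\tau^{\pm1}])$ is therefore, as a vector space, a finite direct sum of copies of $H_1(K;k)$. It is finitely generated over $k[\tau^{\pm1}]$, so it is torsion exactly when it is finite-dimensional. Thus (c) says that $\dim_kH_1(K;k)<\infty$ for every $\beta$. Since $K$ has finite index in $\ker\varphi$, (a) implies (c).

Now suppose that (a) fails, and take $\beta$ from Lemma 2. Since $\Gamma_m/K\cong\mathbb Z$,
$$1+\dim_kH_1(K;k)\ \ge\ \dim_kH_1(\Gamma_m;k)\ \ge\ 1+m/|Q|$$
for every $m$. So (c) fails.

If (b) held, Lemma 1 applied to $\varphi$ with $\eta=1/|Q|$ would give an open set containing $[u\varphi]$ for some rational $u$. For the denominator $m$ of $u$ we would get $\operatorname{rk}\Gamma_m<1+[B:\Gamma_m]/|Q|$, contradicting Lemma 2. So (b) fails too. $\square$

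## Appendix. Higher degrees

Hughes and Kielak also prove a transfer theorem in all degrees [HK, Theorem 4.12, Corollaries 4.13 and 4.14]. We show that it, too, needs neither profinite homology nor Novikov rings. Fix a finite field $\mathbb F$ and $n\ge1$, and let $G$ have type $\mathsf{FP}_n(\mathbb F)$.

- A character $\psi\colon G\to\mathbb Z$ has *property $(N_n)$* if $H_i(G;\mathbb F[Q][\tau^{\pm1}])$ is $\mathbb F[\tau^{\pm1}]$-torsion for all $i\le n$ and all finite quotients $G\twoheadrightarrow Q$.
- A non-zero $\psi$ is *$\mathsf{FP}_n(\mathbb F)$-semi-fibred* if one of the monoids $\{\psi\ge0\}$ and $\{\psi\le0\}$ has type $\mathsf{FP}_n(\mathbb F)$.
- $G$ lies in $\mathsf{TAP}_n(\mathbb F)$ if these two properties coincide for non-zero characters.
- $G$ is *$n$-good* if $H^i_{\rm cont}(\widehat G;M)\to H^i(G;M)$ is an isomorphism for all finite modules $M$ and all $i\le n$. For $n=1$ this is automatic.

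The following is Liu's annihilator argument, carried out with a single finite module. Clearing denominators in a chain contraction is taken from [HK].

**Proposition 4.** *Let $A$ and $B$ be $n$-good groups of type $\mathsf{FP}_n(\mathbb F)$ with $\widehat A=\widehat B$. Let $\varphi\colon B\to\mathbb Z$, and let $\rho\colon A\to\widehat{\mathbb Z}$ be induced by $\widehat\varphi$. If some $\psi\colon A\to\mathbb Z$ vanishes on $\ker\rho$ and has $(N_n)$, then $\varphi$ has $(N_n)$.*

*Proof.* Fix $\beta\colon B\twoheadrightarrow Q$. The group $L=\rho(A)$ is free abelian, so $\Lambda=\mathbb F[L]$ is a domain. Take a free resolution of $\mathbb F$ over $\mathbb FA$ that is finitely generated in degrees $\le n$. Tensor it with $\Lambda[Q]$ via $(\rho,\beta^A)$ to obtain a complex $D$ of free $\Lambda$-modules.

By hypothesis, $D$ becomes exact in degrees $\le n$ under the specialisation $\Lambda\to\mathbb F(\tau)$ induced by $\psi$. Specialisation cannot increase the rank of a matrix, so $D$ is also exact in these degrees over $\operatorname{Frac}\Lambda$. Choose a contraction there and clear denominators. This gives $\Lambda$-linear maps $h$ and a non-zero $f\in\Lambda$ with $\partial h+h\partial=f$ in degrees $\le n$.

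Choose $m$ so that the support of $f$ injects into $\widehat{\mathbb Z}/m\widehat{\mathbb Z}$. The image $\bar f\in\mathbb F[\mathbb Z/m]$ is then non-zero. For $i\le n$ it annihilates $H_i(A;M)$, where $M=\mathbb F[\mathbb Z/m\times Q]$. Goodness and the duality $H_i(-;M)^*\cong H^i(-;M^*)$ are natural in $M$, so $\bar f$ also annihilates $H_i(B;M)$.

Put $W=H_i(B;\mathbb F[Q][\tau^{\pm1}])$. The long exact sequence for multiplication by $\tau^m-1$ embeds $W/(\tau^m-1)W$ in $H_i(B;M)$. If the finitely generated $\mathbb F[\tau^{\pm1}]$-module $W$ were not torsion, it would have a free summand of rank one. Then $H_i(B;M)$ would contain $\mathbb F[\mathbb Z/m]$, which $\bar f$ does not annihilate. $\square$

An $\epsilon$-pullback of $\varphi$ in the sense of [HK] factors through $\rho$ by construction. So for $B\in\mathsf{TAP}_n(\mathbb F)$, Proposition 4 gives [HK, Theorem 4.12].

**Corollary 5** ([HK, Corollaries 4.13 and 4.14]). *Let $A$ and $B$ be as in Proposition 4, with $B\in\mathsf{TAP}_n(\mathbb F)$. If $A$ has an $\mathsf{FP}_n(\mathbb F)$-semi-fibred character $\psi$, then so does $B$.*

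*Proof.* We may assume that $\psi(t)=1$ for some $t\in A$ and that $A_+=\{\psi\ge0\}$ has type $\mathsf{FP}_n(\mathbb F)$. Take $\varphi$ from Lemma 3. Every $[u\varphi]^A$ vanishes on $\ker\rho$. Hence so does every $[s\psi]$, and therefore so does $\psi$. By Proposition 4, it remains to check $(N_n)$ for $\psi$. We use the height-raising chain map of Bieri and Renz [BR].

Let $P$ be a free resolution of $\mathbb F$ over $\mathbb FA_+$, finitely generated in degrees $\le n$. Then $\mathbb FA\otimes_{\mathbb FA_+}P=\bigcup_{j\ge0}t^{-j}P$ is a free resolution of $\mathbb F$ over $\mathbb FA$. Since $tA_+=A_+t$, the complex $tP\subseteq P$ is also a resolution of $\mathbb F$ by $\mathbb FA_+$-modules. So the identity of $\mathbb F$ lifts to a chain map $\sigma\colon P\to tP\subseteq P$, and $1-\sigma$ is null-homotopic.

Now tensor with $\mathbb F(\tau)[Q]$. The matrices of $\sigma$ have entries in $\tau\mathbb F[\tau]$, so $1-\sigma$ is invertible in degrees $\le n$. It therefore maps the finite-dimensional space of cycles injectively into the boundaries. The homology vanishes in these degrees, which is $(N_n)$. $\square$
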